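# String Diagrams as Invariants of Infinite-Dimensional Vector Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a fundamental theorem of invariant theory for closed symmetric monoidal categories. Let $V$ be an infinite-dimensional complex vector space, with no topology or other structure. Between any two spaces built from $V$ by $\otimes$ and $\mathrm{Hom}$, the $GL(V)$-equivariant linear maps have a basis consisting of the closed string diagrams. In logical terms, one group acting on one vector space gives a full and faithful linear model of unit-free intuitionistic multiplicative linear logic. We treat other fields and diagrams with generators, and determine all dinatural transformations between tensor–hom functors. The theorem covers the proper shapes of Kelly and Mac Lane, and we show that it fails for the triple dual.

## 1 Introduction

Classical invariant theory explains why diagrams suit linear algebra. When $V$ is finite-dimensional, every $GL(V)$-equivariant map between its tensor spaces is a linear combination of contractions [25], and contractions are what Penrose's notation draws [18]. The diagrams therefore exhaust the linear operations that can be performed without choosing a basis.

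In infinite dimension there is no trace, and $\mathrm{Hom}(V,W)$ is in general larger than $V^*\otimes W$. What remains is a *closed* symmetric monoidal category. Kelly and Mac Lane [13] studied the maps generated by this structure, and Reader and Di Giorgio [21] recently presented them as string diagrams in which brackets restrict the movement of wires. Both works address when two such maps are equal. A different question is whether linear algebra has any *other* basis-independent maps.

There is reason to expect that it does. A space such as $\mathrm{Hom}(\mathrm{End}(V),V)$ contains many maps, obtained from the axiom of choice, that vanish on all operators of finite rank. An invariant could act on these while being invisible in every finite-dimensional piece. We will see that $V^{***}$ does have a large supply of unexpected invariant endomorphisms.

In this paper we show that tensor and hom alone never produce such invariants. If $A$ and $B$ are built from $V$ by $\otimes$ and $\mathrm{Hom}$, nested to any depth, then

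$$\mathrm{Hom}_{GL(V)}(A,B)\quad\text{has a basis consisting of the closed string diagrams }A\to B.$$

Thus the classical contractions that survive in infinite dimension are exactly those obeying the rules for brackets, each survives in only one way, and nothing new appears. Equivalently, invariance under change of basis characterises the linear combinations of linear $\lambda$-terms.

**Synopsis.** Section 2 fixes the syntax and its interpretation. Section 3 gives examples, including the counterexample for the triple dual. Section 4 proves the main result, Theorem 4.9, and derives its versions for dinatural transformations and for signatures. The appendix proves two known facts in the form we need.

### 1.1 Related Work

Läuchli [15] characterised intuitionistic provability by the existence of elements invariant under permutations. Such elements need not be definable, and Plotkin [19] studied definability by means of logical relations. The requirement that every semantic map come from a proof was named *full completeness* by Abramsky and Jagadeesan [1].

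The closest work is the linear Läuchli semantics of Blute and Scott [4]. They use topological vector spaces and a restricted class of dinatural transformations, the diadditive ones that are uniform for actions of $\mathbb Z$. They obtain full completeness for multiplicative linear logic with Mix. Hamano [9] removes dinaturality, again working with topological vector spaces. Tan [24] and Schalk and Steele [22] add structure to finite-dimensional spaces by double glueing, and Murawski and Ong [16] give a game model that includes the unit. Here we use the ordinary $\otimes$ and $\mathrm{Hom}$ and admit all equivariant maps. We must therefore exclude invariants that vanish on small subspaces. An analogous issue for Chu spaces is left open in [7].

Equational completeness of vector spaces is established in [23] for closed categories and in [10] for traced ones. These are faithfulness results, whereas our contribution is fullness. In representation theory, tensor products of an infinite-dimensional space and its dual are studied in [5, 17], and fundamental theorems for stabilisers of multilinear forms are proved in [6]. We know of no earlier computation for arbitrarily nested homs.

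We borrow three ingredients. These are the coherence theorem of [13], Lamarche's correctness criterion [14], and the ultrafilter argument of Łoś and Eda for slender modules [8, Chapter III]. Our use of the last is related to Isbell's theorem on codense subcategories of vector spaces [11]; see also [3].

## 2 Shapes, Diagrams and Linkings

Throughout, $V$ is a vector space of infinite dimension $\kappa$ over a field $k$, and $E=\mathrm{End}(V)$. We work in ZFC and assume that

$$\text{there is no measurable cardinal }\mu\text{ with }\kappa<\mu\le |k|. \tag{$*$}$$

This holds whenever $|k|\le 2^\kappa$. In particular it is automatic for $\mathbb R$, $\mathbb C$ and all countable fields, and it holds for any field once $V$ is large enough.

### 2.1 Objects

Fix a set $\mathcal S$ of sorts. *Shapes* are generated by
$$A\ ::=\ X\ \mid\ I\ \mid\ A\otimes A\ \mid\ [A,A],\qquad X\in\mathcal S.$$
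We write $\mathscr C_\Sigma$ for the free closed symmetric monoidal category on a signature $\Sigma$, with shapes as objects, and $\mathscr C$ when there are no generating morphisms. Following [21], we call its morphisms *diagrams*. We use only its universal property, so the choice of graphical presentation does not matter.

**Definition 2.1** ([13]). A shape is *constant* if it contains no sort. It is *proper* if, in each subshape $[A,B]$ with $B$ constant, $A$ is constant too.

By the unit laws and $[I,A]\cong A$, every proper shape is isomorphic either to $I$ or to a shape without $I$.

Let $G=GL(V)^{\mathcal S}$. Interpret the sort $X$ as $V$, acted on by the $X$-th factor of $G$. Interpret $I$, $\otimes$ and $[-,-]$ as $k$, $\otimes_k$ and $\mathrm{Hom}_k$. This defines a closed symmetric monoidal functor $\llbracket-\rrbracket$ from $\mathscr C$ to the representations of $G$. We often write $A$ for $\llbracket A\rrbracket$.

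### 2.2 Morphisms

A *sequent* $\Gamma\vdash\Delta$ consists of two finite, possibly empty, lists of unit-free shapes. We disregard their order and identify a list with its tensor product. The space of the sequent is
$$T(V)=\mathrm{Hom}(\llbracket\Gamma\rrbracket,\llbracket\Delta\rrbracket).$$

A *node* is an occurrence of a subshape, and a *leaf* is an occurrence of a sort. Members of $\Delta$ are *positive* and members of $\Gamma$ are *negative*. The left child of $[A,B]$ has the opposite polarity to its parent, and all other children have the same polarity as their parent.

The space $T(V)$ is a $k$-linear functor of the space at any node $n$. It is covariant if $n$ is positive and contravariant if $n$ is negative. So an endomorphism $u$ of the space at $n$ induces an operator $u_n$ on $T(V)$. Operators at two nodes commute if neither node lies inside the other.

**Definition 2.2.** A *linking* $\lambda$ is a sort-preserving bijection from the negative leaves to the positive leaves. A pair $(x,\lambda x)$ is a *link*, and its ends are *partners*. An element $\theta\in T(V)$ is *balanced* for $\lambda$ if
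$$a_x\theta=a_y\theta\qquad\text{for every link }(x,y)\text{ and every }a\in E.$$
The balanced elements form a subspace $\mathrm{Bal}_\lambda(V)$.

We use the results of Kelly and Mac Lane in the following form.

**Theorem 2.3** ([13, §2]). *Every diagram $f\colon\Gamma\to\Delta$ has an associated linking, its graph, with the following properties.*

1. *The diagram can be interpreted with a separate vector space on each link, and this interpretation is extranatural. That is, given a link $(x,y)$ and a linear map $u\colon W\to W'$, applying $u$ at $y$ to the interpretation with $W$ gives the same result as applying $u$ at $x$ to the interpretation with $W'$.*
2. *Two diagrams $\Gamma\to\Delta$ with the same graph are equal.*

In particular, $\llbracket f\rrbracket$ is balanced for the graph of $f$.

### 2.3 Correctness

We call a positive node $[A,B]$ a *binder*, and its left child $A$ its *variable*. The *flow graph* of a linking has the nodes as vertices and the following edges.

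| | Positive | Negative |
|---|---|---|
| leaf $x$ | | $x\to\lambda x$ |
| $A\otimes B$ | $A\to A\otimes B$ and $B\to A\otimes B$ | $A\otimes B\to A$ and $A\otimes B\to B$ |
| $[A,B]$ | $B\to[A,B]$ | $[A,B]\to B$ and $A\to B$ |

The nodes without outgoing edges are exactly the members of $\Delta$. Those without incoming edges are the members of $\Gamma$ and the variables.

**Definition 2.4.** A linking is *correct* if

- **(C1)** its flow graph has no directed cycle, and
- **(C2)** for every binder $p$, every path from the variable of $p$ to a member of $\Delta$ contains $p$.

The first condition forbids traces. The second prevents a bound wire from escaping its bracket.

**Proposition 2.5** (Lamarche [14]). *Every correct linking is the graph of a diagram.*

A proof is given in Appendix A.1.

## 3 Examples

We first illustrate what Theorem 4.9 says. The first two examples show the two ways in which a classical contraction can disappear. The third concerns a higher type, and the last shows why we restrict to proper shapes.

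**Example 3.1** (Composition and trace). For a complex space of finite dimension at least three, the equivariant bilinear operations on endomorphisms have the basis
$$ab,\quad ba,\quad \mathrm{tr}(a)b,\quad \mathrm{tr}(b)a,\quad \mathrm{tr}(ab)1,\quad \mathrm{tr}(a)\mathrm{tr}(b)1.$$
The last four linkings violate (C1). In infinite dimension the basis is $ab,\ ba$.

**Example 3.2** (Leaving a bracket). Let $X,Y,Z$ be distinct sorts. The equivariant maps $[X,Y]\otimes Z\to[X,Y\otimes Z]$ are the multiples of the canonical inclusion. In the opposite direction the only linking violates (C2), since the variable $X$ flows to the conclusion $Z$. So every equivariant map in that direction is zero. This accounts for the rule in [21] that a wire cannot leave a bracket containing a contravariant wire.

**Example 3.3** ($\lambda$-calculus). The sequent $[[X,X],X]\vdash X$ has two linkings, one of which has a cycle. Hence every equivariant map $\mathrm{Hom}(E,V)\to V$ is a multiple of $F\mapsto F(1)$, the interpretation of $\lambda F.\,F(\lambda x.x)$. More generally, at any type built from sorts by $[-,-]$, the invariants have a basis of closed linear $\lambda$-terms modulo $\beta\eta$.

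**Example 3.4** (Triple dual). Take one sort, and consider the improper shape $A=[[[X,I],I],I]$. There are only countably many diagrams. We claim that the equivariant endomorphisms of $\llbracket A\rrbracket=V^{***}$ form a space of uncountable dimension.

The ring $E$ is von Neumann regular, so every left $E$-module is flat. The $k$-dual of any left module is therefore an injective right module. By the Erdős–Kaplansky theorem, $\dim V^*=|k|^\kappa=|E|$, so $|V^{**}|>|E|$. Thus the left module $V^{**}$ is not countably generated, and it has a strictly increasing chain of proper submodules $(M_\alpha)_{\alpha<\omega_1}$.

The annihilators $M_\alpha^\perp\cong(V^{**}/M_\alpha)^*$ form a strictly decreasing chain of non-zero injective submodules of $V^{***}$. Each is the image of an $E$-linear idempotent. These idempotents are equivariant, and they are linearly independent because their images are strictly nested.

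The same idempotents are equivariant for any group acting on $V$. On a finite-dimensional space, on the other hand, the two distinct sides of the triple unit diagram [13] become equal. So *no* group representation over a field gives a full and faithful model of the linearisation of all of $\mathscr C$.

## 4 Full Completeness

We first split an invariant into balanced elements, one for each linking. We then show that cycles force balanced elements to vanish. Finally, a finiteness property of $V$ as an $E$-module lets us take a sequent apart, starting from its conclusions, without losing information.

Fix an isomorphism $V\cong\bigoplus_{n\in\mathbb N}V$, with inclusions $s_n\in E$ and projections $r_n\in E$. Then $r_ns_m=\delta_{nm}$, and each vector is killed by all but finitely many $r_n$.

### 4.1 Decomposition

Let $m$ be the number of leaves plus two. Write $V=U^m$ with $U\cong V$, and let $\iota_p$ and $\pi_p$ be the inclusions and projections. A *labelling* $i$ gives each leaf an index in $\{1,\dots,m\}$. It is *compatible* with a linking if partners have equal indices.

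For $\theta\in T(V)$, let $\theta_i\in T(U)$ be obtained by applying $\pi_{i(y)}$ at each positive leaf $y$ and $\iota_{i(x)}$ at each negative leaf $x$. Since $T$ is additive in each leaf, these components give an isomorphism
$$T(V)\cong T(U)\otimes M.$$
Here $M$ is the tensor product of one copy of $k^m$ for each positive leaf and one copy of its dual for each negative leaf.

**Lemma 4.1.** *For each $G$-invariant $\theta\in T(V)$ there are unique elements $\theta_\lambda\in T(U)$ such that*
$$\theta_i=\sum_{\lambda\text{ compatible with }i}\theta_\lambda\qquad\text{for all }i.$$
*Each $\theta_\lambda$ lies in $\mathrm{Bal}_\lambda(U)$. If $f$ is a diagram, then $\llbracket f\rrbracket_\lambda$ is non-zero exactly when $\lambda$ is the graph of $f$.*

*Proof.* The subgroup $GL_m(k)^{\mathcal S}$ acts only on $M$. By the classical fundamental theorem (Appendix A.2), its invariants in $M$ are spanned by the contraction tensors of the linkings. This gives existence. A labelling that gives distinct indices to the distinct links of $\lambda$ is compatible only with $\lambda$, which gives uniqueness.

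Fix a link $(x,y)$ of $\lambda$ and two indices $p\ne q$. Give the other links pairwise distinct indices different from $p$ and $q$. Write $\theta_{uv}$ for the component with index $u$ at $y$ and $v$ at $x$. Then
$$\theta_{pp}=\theta_{qq}=\theta_\lambda,\qquad \theta_{pq}=\theta_{qp}=0.$$
For $a\in\mathrm{End}(U)$, let $g=1+\iota_qa\pi_p$ act on every sort. We have $\pi_qg=\pi_q+a\pi_p$ and $g^{-1}\iota_p=\iota_p-\iota_qa$, and the other links are unaffected. Therefore
$$0=(g\theta)_{qp}=\theta_{qp}+a_y\theta_{pp}-a_x\theta_{qq}-a_ya_x\theta_{pq}=a_y\theta_\lambda-a_x\theta_\lambda.$$

Finally, by extranaturality $\llbracket f\rrbracket_i$ is the interpretation of $f$ in $U$ when $i$ is compatible with the graph of $f$, and is zero otherwise. The interpretation in $U$ is non-zero, because retracting $U$ onto a line turns it into the interpretation in $k$, which is the scalar $1$. ∎

### 4.2 Cycles

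Every operator on $V$ is a commutator, so $E$ has no non-zero trace. The next lemma extends this fact to cycles passing through arbitrary higher-order maps. The idea is to make all but one of those maps commute with a shift, and to write the remaining one as a commutator with that shift.

**Lemma 4.2.** *If $\lambda$ violates* (C1), *then $\mathrm{Bal}_\lambda(V)=0$.*

*Proof.* Take a simple directed cycle. Its links divide it into segments, indexed by $j=1,\dots,c$ modulo $c$. The $j$-th segment starts at a positive leaf $y_j$ and ascends through positive nodes to the left child $A_j$ of a negative node $n_j=[A_j,B_j]$. It then crosses to $B_j$ and descends through negative nodes to a leaf $x_j$, whose partner is $y_{j+1}$.

The nodes $n_j$ are distinct. None of them lies on the cycle, since otherwise the cycle would enter $B_j$ twice. Consequently:

$$\text{if }l\ne j\text{ and }n_l\text{ contains }x_j\text{ or }y_j,\text{ then }n_l\text{ is a proper ancestor of }n_j. \tag{1}$$

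The leaves $y_j$ and $x_j$ make $A_j$ and $B_j$ into left $E$-modules. On $W_j=\mathrm{Hom}(A_j,B_j)$, put $L(a)F=aF$ and $R(a)F=Fa$.

Let $\theta$ be balanced. Given endomorphisms $u_j$ of $W_j$, let $\Theta(u_1,\dots,u_c)$ be the result of applying the operators $(u_j)_{n_j}$ to $\theta$, with descendants applied before ancestors. This is multilinear in the $u_j$. Since $n_j$ is negative,
$$(L(a)u_j)_{n_j}=(u_j)_{n_j}\,a_{x_j},\qquad (R(a)u_j)_{n_j}=(u_j)_{n_j}\,a_{y_j}.$$
By (1), both $a_{x_j}$ and $a_{y_j}$ commute with the operators applied before $(u_j)_{n_j}$. The equation $a_{x_j}\theta=a_{y_{j+1}}\theta$ therefore gives a sliding rule:

$$\text{replacing }u_j\text{ by }L(a)u_j\text{ has the same effect on }\Theta\text{ as replacing }u_{j+1}\text{ by }R(a)u_{j+1}. \tag{2}$$

Put $s=s_0$ and $r=r_0$, and let $t=\sum_n s_nr_{n+1}$ be the backward shift, so that $ts=0$. As $t$ is surjective and locally nilpotent, every non-zero polynomial in $t$ is surjective on $V$ and so has a right inverse in $E$. Every left $E$-module is thus a divisible $k[t]$-module, and hence an injective one.

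Let $F\in W_j$. The map $sA_j\to B_j$ given by $sz\mapsto sF(z)$ is well defined because $rs=1$, and it is $k[t]$-linear because $ts=0$. It therefore extends to a $k[t]$-linear map $A_j\to B_j$. Choosing these extensions on a basis of $W_j$ gives an endomorphism $d_j$ of $W_j$ with
$$L(t)d_j=R(t)d_j,\qquad R(s)d_j=L(s). \tag{3}$$
Moreover, the cokernel of $L(t)-R(t)$ on $W_1$ is $\mathrm{Ext}^1_{k[t]}(A_1,B_1)=0$. So there is an endomorphism $h$ of $W_1$ with
$$L(t)h-R(t)h=L(s)R(r). \tag{4}$$

Slide $t$ once around the cycle, using (2) and the first equation of (3). This gives
$$\Theta(L(t)h,d_2,\dots,d_c)=\Theta(R(t)h,d_2,\dots,d_c).$$
By (4), it follows that $\Theta(L(s)R(r),d_2,\dots,d_c)=0$.

Now slide $s$ once around the cycle. By the second equation of (3), each $d_j$ that it passes becomes the identity. Hence
$$0=\Theta(L(s)R(r),d_2,\dots,d_c)=\Theta(R(s)R(r),1,\dots,1)=\theta,$$
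since $R(s)R(r)F=Frs=F$. ∎

### 4.3 Slenderness

In this subsection $W$ is any vector space, and $E$ acts on $V\otimes W$ through the first factor. The next lemma says that an $E$-linear functional can inspect its argument at only finitely many points.

**Lemma 4.3.** *Let $A$ be the interpretation of a shape, and let $B$ be a left $E$-module. Let $E$ act on $\mathrm{Hom}(A,B)$ through $B$. Then every $E$-linear map $\Phi\colon\mathrm{Hom}(A,B)\to V\otimes W$ has the form*
$$\Phi(F)=\sum_{i=1}^n g_i(F(z_i))$$
*for some $z_i\in A$ and linear maps $g_i\colon B\to V\otimes W$.*

*Proof.* Choose a basis $J$ of $A$, so that $\mathrm{Hom}(A,B)=B^J$. For $N\subseteq J$, let $F|N$ agree with $F$ on $N$ and vanish on the rest of $J$.

We first claim that, for any $F$ and any partition $(J_\sigma)_{\sigma\in S}$ of $J$ with $|S|\le\kappa$,
$$\Phi(F|J_\sigma)=0\text{ for all but finitely many }\sigma,\qquad \Phi(F)=\sum_\sigma\Phi(F|J_\sigma). \tag{5}$$
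Send $(a_\sigma)\in E^S$ to the value of $\Phi$ at the map that agrees with $a_\sigma F$ on each $J_\sigma$. This defines an $E$-linear map $E^S\to V\otimes W$. Now $E^S=\mathrm{Hom}(\bigoplus_SV,V)$ is free of rank one, generated by any isomorphism $\bigoplus_SV\cong V$. So this map is $u\mapsto(u\otimes1)w$ for some $w\in\bigoplus_S(V\otimes W)$. Taking each $a_\sigma$ in $\{0,1\}$ proves (5).

Call $N\subseteq J$ *null* if $\Phi(F|N)=0$ for all $F$. By (5), the null sets form an ideal closed under unions of $\kappa$ sets. There is no infinite family of disjoint non-null sets, since gluing countably many witnesses would contradict (5). So the Boolean algebra of subsets modulo null sets is finite. Unless $\Phi=0$, we can partition $J$ into finitely many sets representing its atoms. On each of them, the non-null subsets form a $\kappa^+$-complete ultrafilter.

If one of these ultrafilters were non-principal, its completeness would be a measurable cardinal $\mu$ with $\kappa<\mu\le|J|$; see [12, Chapter 10]. By $(*)$ we would have $|V|<\mu$. Measurable cardinals are strongly inaccessible, so $|A|<\mu$, a contradiction.

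All the ultrafilters are therefore principal. Hence the complement of some finite subset of $J$ is null, which proves the lemma. ∎

We also need two vanishing statements.

**Lemma 4.4.** *Let $N$ be a right $E$-module and $B$ a vector space.*

1. *If $w\in V\otimes N$, and each $a\in E$ has the same effect on $w$ through either factor, then $w=0$.*
2. *Let $E$ act on $\mathrm{Hom}(N,B)$ by $(aF)(z)=F(za)$. Then every $E$-linear map $\Phi\colon\mathrm{Hom}(N,B)\to V\otimes W$ is zero.*

*Proof.* Since $r_ns_m=\delta_{nm}$, the maps $z\mapsto zr_n$ on $N$ are injective and their images are independent.

For (1), choose $n$ such that $r_n$ kills $w$ through $V$. It then kills $w$ through $N$, where it is injective.

For (2), let $F$ be given. Define $F'$ on $\bigoplus_nNr_n$ by $F'(zr_n)=F(z)$, and extend it linearly to $N$. Then $r_nF'=F$ for all $n$. So $\Phi(F)=r_n\Phi(F')$, which is zero for large $n$. ∎

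### 4.4 Reduction

**Definition 4.5.** The *reductions* of a linked sequent are the following, where $x$ and $y$ denote leaves.

$$\begin{array}{llcll}
\text{(R1)}&\Gamma\vdash A\otimes B,\Delta&\rightsquigarrow&\Gamma\vdash A,B,\Delta\\
\text{(R2)}&\Gamma\vdash [A,B],\Delta&\rightsquigarrow&\Gamma,A\vdash B,\Delta\\
\text{(L1)}&\Gamma,A\otimes B\vdash\Delta&\rightsquigarrow&\Gamma,A,B\vdash\Delta\\
\text{(L2)}&\Gamma,[A,B]\vdash y,\Delta&\rightsquigarrow&\Gamma,B\vdash A,y,\Delta&\text{if the partner of }y\text{ lies in }B\\
\text{(L3)}&\Gamma,x\vdash y,\Delta&\rightsquigarrow&\Gamma\vdash\Delta&\text{if }x\text{ and }y\text{ are partners}
\end{array}$$

Each reduction lowers the number of nodes. The remaining nodes keep their polarities, and the remaining leaves keep their partners.

**Lemma 4.6.** *Each reduction induces an injective linear map from the balanced elements of the old sequent to those of the new one.*

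*Proof.* For (R1) and (L1) the space does not change. For (R2), compose with the natural injection
$$\mathrm{Hom}(A,B)\otimes\Delta\to\mathrm{Hom}(A,B\otimes\Delta)$$
and uncurry. For (L3), an $E$-linear map $V\otimes\Gamma\to V\otimes\Delta$ is $1\otimes\theta'$ for a unique $\theta'$, as one sees using operators of rank one. The element $\theta'$ is balanced for the other links.

For (L2), put $Z=V\otimes\Delta$ and regard a balanced element as a map
$$\theta\colon\Gamma\to\mathrm{Hom}(\mathrm{Hom}(A,B),Z).$$
The partner of $y$ makes $B$ a left $E$-module. Balance at this link says that every $\theta(\gamma)$ is $E$-linear. By Lemma 4.3, $\theta$ factors through the injection
$$A\otimes\mathrm{Hom}(B,Z)\to\mathrm{Hom}(\mathrm{Hom}(A,B),Z),\qquad z\otimes g\mapsto\big(F\mapsto g(F(z))\big).$$
This injection is natural in $A$, $B$ and $Z$, so the resulting map $\Gamma\to A\otimes[B,Z]$ is balanced. Now apply (R2). ∎

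The next lemma shows that we can reduce starting from any conclusion we choose.

**Lemma 4.7.** *Suppose that $\mathrm{Bal}_\lambda(V)\ne0$, and let $C$ be a member of $\Delta$. If $C$ is not a leaf, then* (R1) *or* (R2) *applies to $C$. If $C$ is a leaf, then its partner lies in a member $H$ of $\Gamma$, and* (L1), (L2) *or* (L3) *applies to $H$.*

*Proof.* The first claim is clear. Let $C$ be a leaf with partner $x$, and let $\theta\ne0$ be balanced.

If $x$ lies in another member of $\Delta$, then the tensor product of the other members is a right $E$-module through $x$. Every value of $\theta$ then vanishes by Lemma 4.4(1), a contradiction. So $x$ lies in a member $H$ of $\Gamma$.

The only case not covered by a reduction is $H=[A,B]$ with $x$ in $A$. Here $A$ is a right $E$-module through $x$. Fixing the other hypotheses and applying Lemma 4.4(2) again gives $\theta=0$. ∎

**Proposition 4.8.** *The space $\mathrm{Bal}_\lambda(V)$ has dimension at most one. It is zero unless $\lambda$ is correct.*

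*Proof.* We prove the dimension bound by induction on the number of nodes. If both lists are empty, then $T(V)=k$. If only $\Delta$ is empty, then every node has an outgoing edge, so there is a cycle and Lemma 4.2 applies. If $\Delta$ is non-empty and the space is non-zero, Lemmas 4.7 and 4.6 embed it in the balanced space of a smaller sequent.

Condition (C1) is necessary by Lemma 4.2. For (C2), take a counterexample with the fewest nodes. It has a non-zero balanced element, a binder $p$, and a path $\rho$ that avoids $p$ and runs from the variable of $p$ to some $C\in\Delta$. No member of $\Gamma$ lies on $\rho$, since such a node has no incoming edge and is not a variable. Apply Lemma 4.7 at $C$.

- If $C$ is not a leaf, we use (R1) or (R2). Since $C\ne p$, the binder $p$ survives. Deleting the last vertex of $\rho$ leaves a path to one of the new conclusions.
- If $C$ is a leaf, its partner lies on $\rho$, so the reduction is not (L3). Reduction (L1) leaves $\rho$ intact. Reduction (L2) deletes the node $H=[A,B]$ and the edge $A\to B$, and makes $A$ a conclusion. If $\rho$ used this edge, truncate it at $A$. Otherwise leave it unchanged.

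In each case the smaller sequent violates (C2), and it has a non-zero balanced element by Lemma 4.6. This contradicts minimality. ∎

**Theorem 4.9.** *Let $A$ and $B$ be proper shapes. Then the family $(\llbracket f\rrbracket)_{f\in\mathscr C(A,B)}$ is a basis of $\mathrm{Hom}_G(\llbracket A\rrbracket,\llbracket B\rrbracket)$.*

*Proof.* Up to isomorphism, $A$ and $B$ form a sequent, with $I$ represented by the empty list. Lemma 4.1 gives an injection
$$\mathrm{Hom}_G(\llbracket A\rrbracket,\llbracket B\rrbracket)\longrightarrow\bigoplus_\lambda\mathrm{Bal}_\lambda(U)$$
which sends each $\llbracket f\rrbracket$ to a non-zero element of the summand indexed by its graph. Since $U\cong V$, Proposition 4.8 shows that each non-zero summand is one-dimensional and has a correct linking. By Proposition 2.5 and Theorem 2.3(2), that linking is the graph of exactly one diagram. The images of the diagrams therefore form a basis of the direct sum, and the theorem follows. ∎

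### 4.5 Naturality, Isomorphisms and Generators

The first consequence does not require $(*)$.

**Corollary 4.10.** *Let $k$ be any field and let $A,B$ be proper shapes. The diagrams $A\to B$ form a basis of the dinatural transformations between the corresponding functors on all $k$-vector spaces. In particular, such transformations compose.*

*Proof.* Let $\theta$ be dinatural, and take $V$ of infinite dimension at least $|k|$. Dinaturality for automorphisms says that the component $\theta_V$, with every sort interpreted as $V$, is invariant. So $\theta_V=\sum_f c_f\llbracket f\rrbracket$ for unique scalars $c_f$.

By dinaturality, the component at any tuple of retracts of $V$ is obtained from $\theta_V$ by applying the inclusions and retractions. It is therefore given by the same linear combination. It follows that the $c_f$ do not change when $V$ is enlarged. Every tuple of spaces consists of retracts of some such $V$. ∎

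**Corollary 4.11.** *Two proper shapes give isomorphic representations of $G$ if and only if they are isomorphic in $\mathscr C$.*

*Proof.* One direction is functoriality. For the other, expand an isomorphism and its inverse in the bases of diagrams. By linear independence, there are diagrams $f,f'\colon A\to B$ and $g,g'\colon B\to A$ with $gf=1$ and $f'g'=1$. Then $g'f$ has a left inverse in $\mathscr C(A,A)$. This monoid is finite by Theorem 2.3, so $g'f$ is invertible. Hence $g'$ has both a left and a right inverse. ∎

Finally, let $\Sigma$ be a finite signature. For a generator $f\colon A_f\to B_f$, put $P_f=[A_f,B_f]$. The interpretations of $\Sigma$ on $V$ form the representation $\mathcal I=\prod_f\llbracket P_f\rrbracket$. Each diagram in $\mathscr C_\Sigma(A,B)$ defines a function
$$\mathcal I\to\mathrm{Hom}(\llbracket A\rrbracket,\llbracket B\rrbracket).$$
Call a function between vector spaces *polynomial* if it is a finite sum of restrictions of multilinear maps to the diagonal.

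**Theorem 4.12.** *Suppose that $k$ has characteristic zero and that $A$, $B$ and all $P_f$ are proper. Then the diagrams in $\mathscr C_\Sigma(A,B)$ form a basis of the $G$-equivariant polynomial functions $\mathcal I\to\mathrm{Hom}(\llbracket A\rrbracket,\llbracket B\rrbracket)$.*

*Proof.* For $d\in\mathbb N^\Sigma$, put $P^d=\bigotimes_fP_f^{\otimes d_f}$ and $S_d=\prod_fS_{d_f}$. By polarisation, the equivariant polynomial functions of multidegree $d$ correspond to the $S_d$-fixed elements of $\mathrm{Hom}_G(\llbracket P^d\otimes A\rrbracket,\llbracket B\rrbracket)$. By Theorem 4.9, the averages of the $S_d$-orbits in $\mathscr C(P^d\otimes A,B)$ form a basis of these fixed elements. As $d$ varies, the orbits thus index a basis of all equivariant polynomial functions.

Plugging the curried generators $I\to P_f$ into $P^d$ sends each orbit to a single diagram of $\mathscr C_\Sigma(A,B)$, whose function is the corresponding basis element. Every diagram arises in this way. Indeed, the diagrams that do so include the generators and the structural maps, and they are closed under composition, tensor and currying. The orbits are therefore in bijection with the diagrams. ∎

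For example, the conjugation-equivariant polynomial maps $E^n\to E$ are exactly the non-commutative polynomials. This is the infinite-dimensional counterpart of Procesi's description by trace polynomials [20].

## 5 Conclusions and Future Work

By Theorem 4.9, the linearisation of the free closed symmetric monoidal category, restricted to proper shapes, is a full subcategory of a category of group representations. Its diagrams give a complete and irredundant list of the basis-independent linear operations at those shapes. Any question about such operations, however large the spaces involved, becomes a question about finitely many diagrams.

Our theorem does not cover improper shapes, and Example 3.4 shows that it cannot hold for all of them. Two questions remain there. Does the existence of a non-zero invariant imply the existence of a diagram? Is there a natural strengthening of invariance that singles out the linear combinations of diagrams? The canonical nets with units of [2] may help with both.

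It would also be interesting to treat biclosed categories, with Hopf algebras in place of groups, and modules over rings other than fields.

## A Two Standard Results

### A.1 From Correct Linkings to Diagrams

We prove Proposition 2.5 for a slightly larger class of objects. A *circuit* consists of wires, labelled by shapes, and two kinds of gate.

- An *ordinary gate* carries a diagram from the tensor of its inputs to the tensor of its outputs. It has at least one output, and contributes an edge from each input to each output.
- An *abstraction gate* has an input $B$ and two outputs, a binder $[A,B]$ and its variable $A$. It contributes the single edge $B\to[A,B]$.

Each wire is either produced by exactly one gate or belongs to $\Gamma$. Likewise, it is either consumed by exactly one gate or belongs to $\Delta$.

A linked sequent is a circuit whose wires are its nodes. Links and tensors give gates carrying identities, negative homs give evaluation gates, and binders give abstraction gates. The resulting edges are those of the flow graph.

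Suppose that a circuit satisfies (C1) and (C2). We turn it into a diagram by induction on the number of binders. If there are none, it is an acyclic composite in a symmetric monoidal category.

Otherwise, choose a binder $p=[A,B]$ to which no other binder has a path. Every wire has a path to $\Delta$. Let $D$ be the set of wires, other than $p$, all of whose paths to $\Delta$ contain $p$. Then $D$ contains $B$, and it contains $A$ by (C2). It contains no binder and no member of $\Delta$.

Let $K$ be the set of ordinary gates with an input in $D$. All outputs of such a gate lie in $D$. So do all its inputs, since by acyclicity none of them is $p$. Every wire of $D$ except $B$ is consumed in $K$, because otherwise it would feed a second binder having a path to $p$.

Thus $K$ is an acyclic circuit whose only output is $B$. Its inputs are $A$ and some list $\Xi$, so it defines a diagram $A\otimes\Xi\to B$. Replace $K$ and the abstraction gate of $p$ by one ordinary gate carrying the curried diagram $\Xi\to[A,B]$. Each new edge replaces a path whose interior lies in $D$, so (C1) and (C2) are preserved. This completes the induction.

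Each gate pairs up the leaves of its adjacent wires. An ordinary gate does so by its graph, and an abstraction gate matches the leaves of $[A,B]$ with those of $A$ and $B$. Following these pairings through the original circuit gives $\lambda$, and currying does not change the result. So the final diagram has graph $\lambda$. ∎

### A.2 The Classical Fundamental Theorem

We recall why, over any field and for $m\ge a+b+2$, every $GL_m(k)$-equivariant map
$$\varphi\colon(k^m)^{\otimes a}\to(k^m)^{\otimes b}$$
is a linear combination of permutations of the factors. In particular it is zero if $a\ne b$. The case of several sorts follows by taking tensor products.

Put $w=\varphi(e_1\otimes\dots\otimes e_a)$, and let $i$ be a multi-index with an entry $p>a$. Choose $q$ not occurring in $i$, and form $i'$ by changing that one entry to $q$. The transvection $e_p\mapsto e_p+e_q$ fixes $w$. Comparing coefficients at $i'$ gives $w_{i'}=w_{i'}+w_i$, so $w_i=0$.

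By equivariance, for all linearly independent $v_1,\dots,v_a$ we therefore have
$$\varphi(v_1\otimes\dots\otimes v_a)=\sum_{h\colon\{1,\dots,b\}\to\{1,\dots,a\}}w_h\;v_{h(1)}\otimes\dots\otimes v_{h(b)}.$$
Additivity at $v_j=e_j+e_{a+1}$, with $v_l=e_l$ for $l\ne j$, shows that $w_h=0$ unless $h$ takes the value $j$ exactly once. So only bijections contribute.

Finally, tensors of independent tuples span the domain, since any vector in a proper subspace is a difference of two vectors outside it. The formula thus holds everywhere. ∎
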